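\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\Large\bf Eigenvalue Gaps on Fano Manifolds from $C^0$ Estimates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorems of Guo, Phong, and Sturm which characterize
K\"ahler-Einstein Fano manifolds by eigenvalue gaps on vector fields. The first positive
eigenvalue is bounded below explicitly in terms of the oscillations of the K\"ahler
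potential and of the Ricci potential. The bound comes from one integration by parts
formula, and it replaces all the derivative estimates of the original proof.
\end{abstract}

\section{Introduction}

By the solution of the Yau-Tian-Donaldson conjecture in the Fano case \cite{CDS}, the
existence of a K\"ahler-Einstein metric is an algebro-geometric condition. A spectral
approach to the same question has grown out of the K\"ahler-Ricci flow. Phong and Sturm
\cite{PS} and Phong, Song, Sturm, and Weinkove \cite{PSSW} related the convergence of the
flow to the first positive eigenvalue of $\db$ on vector fields. Z.L. Zhang \cite{Z} showed
that, when the Futaki invariant vanishes, a uniform lower bound for this eigenvalue along
the flow implies convergence. Guo, Phong, and Sturm \cite{GPS} then proved that a
K\"ahler-Einstein metric forces such a lower bound on large sets of metrics, and so obtained
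a characterization. Our purpose is to give a simpler proof of their result.

\smallskip
Let $X$ be a compact K\"ahler manifold of dimension $n$ with $c_1(X)>0$. For a metric
$\om=ig_{j\bar k}dz^j\wedge d\bar z^k$ in $c_1(X)$, write $R_\om$ for the scalar curvature,
$K_{\om_0}(\om)$ for the $K$-energy relative to a fixed $\om_0\in c_1(X)$, and $u_\om$ for
the Ricci potential,
\[
\Ric(\om)-\om=-\ddb u_\om,\qquad \int_Xe^{-u_\om}\om^n=\int_X\om^n=:\cV .
\]
Vector fields are smooth and of type $(1,0)$, and $H^0=H^0(X,T^{1,0})$ is the space of
holomorphic ones. The Futaki invariant is the map $H^0\ni Z\mapsto\int_XZ(u_\om)\,\om^n$.
Let $\lambda_\om$ be the infimum of $\int_X|\db V|_\om^2\om^n\big/\int_X|V|_\om^2\om^n$ over
all $V\neq0$ orthogonal to $H^0$ in $L^2(\om)$. As in \cite{GPS}, put
\begin{gather*}
c_1(X;A)=\{\om\in c_1(X):\ \|u_\om\|_{C^0}+\|\nabla_\om u_\om\|_{C^0}+\|R_\om\|_{C^0}\le A,
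\ \ K_{\om_0}(\om)\le A\},\\
\lambda(X;A)=\inf_{\om\in c_1(X;A)}\lambda_\om .
\end{gather*}

\begin{theorem}[\cite{GPS}]\label{main}
Suppose that the Futaki invariant of the Fano manifold $X$ is zero. Then a
K\"ahler-Einstein metric exists on $X$ if and only if $\lambda(X;A)>0$ for every $A>0$.
\end{theorem}

There is a companion statement for Hamiltonian vector fields. Let $\mu_\om$ be the smallest
positive eigenvalue of Futaki's operator \cite{F} on complex-valued functions,
\[
L_\om f=-g^{j\bar k}\p_j\p_{\bar k}f+g^{j\bar k}\p_ju_\om\,\p_{\bar k}f-f,
\]
and put $\mu(X;A)=\inf_{\om\in c_1(X;A)}\mu_\om$.

\begin{theorem}[\cite{GPS}]\label{main1}
Suppose that the Futaki invariant of the Fano manifold $X$ is zero. Then a
K\"ahler-Einstein metric exists on $X$ if and only if $\mu(X;A)>0$ for every $A>0$.
\end{theorem}

The main point in both theorems is that a K\"ahler-Einstein metric produces the gaps. The
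proof in \cite{GPS} starts from the properness of the $K$-energy \cite{DR}, which leads to a
H\"older bound on the potentials modulo automorphisms. It continues with a gradient
estimate and $W^{2,p}$ estimates in the manner of Chen and Cheng \cite{CC}, and with the
$C^{2,\alpha}$ theorem of Li, Li, and Zhang \cite{LLZ}, so that the metrics become uniformly
equivalent. Theorem \ref{main1} is then obtained by a compactness argument.

We start from the same properness theorem, but stop at the $C^0$ estimate. This is enough
because, on any Fano manifold, every metric $\om=\om_0+\ddb\varphi$ satisfies
\begin{equation}\label{key}
\lambda_\om\ \ge\ c(\om_0)\,e^{-\osc u_\om-2\osc\varphi}.
\end{equation}
The proof of (\ref{key}) is linear, and does not require $\om$ and $\om_0$ to be uniformly
equivalent. We replace a vector field by an $\om_0$-gradient with the same weighted
divergence, and the Bochner-Kodaira formula then controls $\db$ of the new field in the
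\emph{fixed} metric $\om_0$. This device is due to Berndtsson \cite[\S3]{B}, who used it to
study the equality case in the convexity of the Ding functional along bounded geodesics.
To return to the metric $\om$, we apply the same formula with the weight $e^{-\varphi}$
changed to $e^{\varphi}$. Bounded weights are used in a similar way in the $\db$-Neumann
problem \cite{C}. Our contribution is to combine these ideas into the estimate (\ref{key}).

The opposite implication is Zhang's theorem, which is quoted in \cite{GPS}. We include a
short derivation of it from Perelman's estimates. No lemma of \cite{GPS} is used.

\section{Estimates for metrics in $c_1(X;A)$}

Write a smooth positive volume form locally as $\nu=e^{-\phi}\prod_j i\,dz^j\wedge d\bar z^j$,
and set
\[
\Ric(\nu)=\ddb\phi,\qquad \dv_\nu V=\p_jV^j-V^j\p_j\phi .
\]
Both are globally defined, and $\int_X(\dv_\nu V)\,\nu=0$. The probability measure
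$\nu_\om=\cV^{-1}e^{-u_\om}\om^n$ has $\Ric(\nu_\om)=\om$. Consequently
\begin{equation}\label{MA}
\om=\om_0+\ddb\varphi\qquad\Longrightarrow\qquad
\nu_\om=\frac{e^{-\varphi}\nu_{\om_0}}{\int_Xe^{-\varphi}\nu_{\om_0}} .
\end{equation}

\subsection{The $C^0$ estimate on potentials}

We use three standard results. Here $\om_\psi=\om_0+\ddb\psi$ denotes a K\"ahler metric with
smooth potential $\psi$, normalized by $\sup_X\psi=0$.

\begin{enumerate}
\item[(a)] (Darvas-Rubinstein \cite[Theorem 2.4]{DR}) If $\om_0$ is K\"ahler-Einstein, there
are $\delta,C>0$ such that $K_{\om_0}(\om)\ge\delta\inf_{g\in{\rm Aut}_0(X)}I(g^*\om)-C$ for
all $\om\in c_1(X)$, where $I(\om_\psi)=\cV^{-1}\int_X\psi\,(\om_0^n-\om_\psi^n)$. (The
statement in \cite{DR} uses Aubin's functional $J$, and $J\le I\le(n+1)J$.)
\item[(b)] (Tian \cite{T}) There are $\alpha\in(0,1)$ and $C$ such that
$\int_Xe^{-\alpha\psi}\om_0^n\le C$ for all $\psi$.
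\item[(c)] (Yau \cite{Y}, Ko\l odziej \cite{K}) Each smooth positive volume form $F\om_0^n$
of mass $\cV$ equals $\om_\psi^n$ for a unique $\psi$, and $\osc\psi$ is bounded in terms of
$\om_0$ and an upper bound for $\|F\|_{L^2(\om_0^n)}$.
\end{enumerate}

\begin{lemma}\label{C0}
Let $\om_0$ be K\"ahler-Einstein. For each $\om\in c_1(X;A)$ there is an automorphism $g$ of
$X$ such that $g^*\om=\om_0+\ddb\varphi$ with $\osc\varphi\le C(A,\om_0)$.
\end{lemma}

\noindent{\it Proof.}
We compare with an auxiliary Monge-Amp\`ere equation, following the method of
\cite{CC,GPT}. By (a), we can choose $g$ with $I(g^*\om)\le C$. Write $g^*\om=\om_\varphi$
with $\sup_X\varphi=0$. By (b),
\[
b:=\frac1\cV\int_X(1-\varphi)\,\om_\varphi^n
=1+I(\om_\varphi)+\frac1\cV\int_X(-\varphi)\,\om_0^n\le C .
\]
Solve $\om_\psi^n=b^{-1}(1-\varphi)\,\om_\varphi^n$ by (c), and let $\epsilon=\alpha/2$. At
a maximum point of $\epsilon\psi-\varphi$ we have $\om_\varphi\ge\epsilon\,\om_\psi$, hence
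$1-\varphi\le b\epsilon^{-n}$. As $\psi\le0$, it follows that
$\epsilon\psi-\varphi\le b\epsilon^{-n}$ at this point, and so on all of $X$. Thus
$\int_Xe^{-2\varphi}\om_0^n\le C\int_Xe^{-\alpha\psi}\om_0^n\le C$.

The Ricci potential of $\om_\varphi$ is $u_\om\circ g\le A$, that of $\om_0$ is zero, and the
denominator in (\ref{MA}) is at least $1$. Hence $\om_\varphi^n\le e^{A-\varphi}\om_0^n$, and
(c) bounds $\osc\varphi$. Q.E.D.

\subsection{The eigenvalue estimate}

For a K\"ahler metric $\om$, let $\nabla_\om f=g^{j\bar k}\p_{\bar k}f\,\p_j$. We call such
fields $\om$-gradients. For any volume form $\nu$, integrating $\dv_\nu(\bar fV)$ gives
\begin{equation}\label{ibp}
\int_X\la\nabla_\om f,V\ra_\om\,\nu=-\int_Xf\,\overline{\dv_\nu V}\,\nu .
\end{equation}
So the elliptic operator $\dv_\nu\nabla_\om$ is self-adjoint in $L^2(\nu)$, and its kernel
consists of the constants. By the Fredholm alternative, \emph{every vector field has the
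same $\nu$-divergence as some $\om$-gradient}, whatever the choice of $\om$ and $\nu$.

Next, consider the function
\[
q(V,W)=\p_{\bar k}V^j\;\overline{\p_{\bar j}W^k},
\]
whose definition involves no metric. In normal coordinates for $\om$ at a point, $q$ is the
inner product of the matrix $(\p_{\bar k}V^j)$ with the transpose of $(\p_{\bar k}W^j)$. If
$V=\nabla_\om f$, the first matrix is $(\p_{\bar k}\p_{\bar j}f)$, which is symmetric. Hence,
for every K\"ahler metric $\om$,
\begin{equation}\label{q}
|q(V,V)|\le|\db V|^2_\om,\qquad\quad
q(V,W)=\la\db V,\db W\ra_\om\ \text{ if $V$ is an $\om$-gradient.}
\end{equation}
We need the Bochner-Kodaira formula in the following metric-free form.

\begin{lemma}\label{BK}
Let $\nu$ be a smooth positive volume form, with
$\Ric(\nu)=i\phi_{j\bar k}dz^j\wedge d\bar z^k$ of arbitrary sign. Then for all vector
fields $V$ and $W$,
\begin{equation}\label{bk}
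\int_X\dv_\nu V\;\overline{\dv_\nu W}\,\nu
=\int_X\big(\phi_{j\bar k}V^j\overline{W^k}+q(V,W)\big)\,\nu .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The vector field $U^j=\overline{W^k}\,\p_{\bar k}V^j$ is globally defined, and
\[
\dv_\nu U=\overline{W^k}\,\p_{\bar k}(\dv_\nu V)+\phi_{j\bar k}V^j\overline{W^k}+q(V,W).
\]
Integrate against $\nu$, and apply (\ref{ibp}) to the first term on the right. Q.E.D.

\medskip
Let $\hat\lambda_\om$ be the largest constant such that, for all $V$,
\begin{equation}\label{hat}
\hat\lambda_\om\,\min_{Z\in H^0}\int_X|V-Z|_\om^2\,\nu_\om\le\int_X|\db V|^2_\om\,\nu_\om .
\end{equation}
It is positive by ellipticity. The same definition with $\om^n$ in place of $\nu_\om$ gives
$\lambda_\om$, so
\begin{equation}\label{compare}
e^{-\osc u_\om}\hat\lambda_\om\le\lambda_\om\le e^{\osc u_\om}\hat\lambda_\om .
\end{equation}
Thus (\ref{key}) follows from the next lemma, which is the heart of the paper.

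\begin{lemma}\label{gap}
For any two metrics $\om_0$ and $\om=\om_0+\ddb\varphi$ in $c_1(X)$,
\[
\frac1{\hat\lambda_\om}\le2+\Lambda,\qquad\text{where}\quad
\Lambda=\Big(1+\frac2{\hat\lambda_{\om_0}}\Big)e^{2\osc\varphi}.
\]
\end{lemma}

\noindent{\it Proof.}
Normalize $\sup_X\varphi=0$, and put $\nu_0=\nu_{\om_0}$ and $\nu=e^{-\varphi}\nu_0$. By
(\ref{MA}), $\nu$ is a constant multiple of $\nu_\om$. Let $\la\cdot,\cdot\ra$ and
$\|\cdot\|$ be the $L^2$ inner product and norm defined by $\om$ and $\nu$. Given $V$, choose
an $\om$-gradient $G$ and an $\om_0$-gradient $W$ with
\[
\dv_\nu V=\dv_\nu G=\dv_\nu W .
\]
By (\ref{ibp}), $G$ is orthogonal to both $V-G$ and $W-G$. We pass from $V$ to $G$, then to
$W$, and then to a holomorphic field.

\smallskip
{\it Step 1.} Let $D=V-G$. Since $\dv_\nu D=0$ and $\Ric(\nu)=\om$, we can apply (\ref{bk})
and (\ref{q}) to the pairs $(G,D)$ and $(D,D)$ to get
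\[
\la\db G,\db D\ra=-\la G,D\ra=0,\qquad \|D\|^2=-\int_Xq(D,D)\,\nu\le\|\db D\|^2 .
\]
Therefore
\begin{equation}\label{s1}
\|V-G\|^2+\|\db G\|^2\le\|\db V\|^2 .
\end{equation}

{\it Step 2.} The left side of (\ref{bk}) is the same for $(G,G)$ as for $(W,W)$. By
(\ref{q}), used with $\om$ for $G$ and with $\om_0$ for $W$,
\[
\|G\|^2+\|\db G\|^2=\|W\|^2+E,\qquad\text{where}\quad E=\int_X|\db W|^2_{\om_0}\,\nu .
\]
Since $\|W\|^2=\|G\|^2+\|G-W\|^2$, this says that
\begin{equation}\label{s2}
\|G-W\|^2+E=\|\db G\|^2 .
\end{equation}

{\it Step 3.} By (\ref{hat}) for $\om_0$, there is $Z\in H^0$ such that $Y=W-Z$ satisfies
\[
\hat\lambda_{\om_0}\int_X|Y|^2_{\om_0}\,\nu_0\le\int_X|\db W|^2_{\om_0}\,\nu_0\le E .
\]
Now apply (\ref{bk}) to $(Y,Y)$ with the volume form $\nu'=e^{\varphi}\nu_0\le\nu_0$. The
left side is non-negative, $\Ric(\nu')=2\om_0-\om$, and $q(Y,Y)=|\db W|^2_{\om_0}$. Hence
\[
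\int_X|Y|_\om^2\,\nu'\le\int_X\big(2|Y|^2_{\om_0}+|\db W|^2_{\om_0}\big)\,\nu'
\le\Big(\frac2{\hat\lambda_{\om_0}}+1\Big)E .
\]
As $\nu\le e^{2\osc\varphi}\nu'$, we obtain $\|W-Z\|^2\le\Lambda E$.

\smallskip
The triangle and Cauchy-Schwarz inequalities, followed by (\ref{s2}) and (\ref{s1}), now give
\[
\|V-Z\|^2\le(2+\Lambda)\big(\|V-G\|^2+\|G-W\|^2+E\big)\le(2+\Lambda)\|\db V\|^2 .
\qquad\text{Q.E.D.}
\]

\section{Proof of Theorem \ref{main}}

Suppose first that $X$ has a K\"ahler-Einstein metric. We may take it as $\om_0$, since a
change of reference metric only adds a constant to the $K$-energy. Let $\om\in c_1(X;A)$,
and let $g$ be given by Lemma \ref{C0}. Pulling back by $g$ changes neither $\lambda_\om$ nor
$\osc u_\om$. So (\ref{key}), applied to $g^*\om$, gives
\[
\lambda_\om\ge c(\om_0)\,e^{-2A-2C(A,\om_0)} .
\]
This proves that $\lambda(X;A)>0$.

\smallskip
The converse follows from the next two lemmas, both of which are known \cite{F,Z}. From now
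on, $\la\cdot,\cdot\ra$, $\|\cdot\|$, $\nabla$, and $\dv$ refer to $\om$ and $\nu_\om$. In
this notation $L_\om=-\dv\nabla-1$.

\begin{lemma}\label{futaki}
The operator $L_\om$ is non-negative on the orthogonal complement of the constants, and the
gradient of each $f\in\ker L_\om$ is holomorphic. Moreover $\mu_\om\ge\hat\lambda_\om$, and
hence $\mu(X;A)\ge e^{-2A}\lambda(X;A)$.
\end{lemma}

\noindent{\it Proof.}
Let $L_\om f=sf$ with $f$ non-constant. Then $\dv\nabla f=-(1+s)f$, so (\ref{ibp}),
(\ref{q}), and (\ref{bk}) give
\begin{equation}\label{eig}
\la\db\nabla f,\db V\ra=s\,\la\nabla f,V\ra\qquad\text{for all }V.
\end{equation}
The choice $V=\nabla f$ shows that $s\ge0$, and that $\nabla f\in H^0$ if $s=0$. If $s>0$,
the choice $V\in H^0$ shows that $\nabla f\perp H^0$, and then $s\ge\hat\lambda_\om$ by
(\ref{hat}). The last assertion follows from (\ref{compare}). Q.E.D.

\medskip
Consider the K\"ahler-Ricci flow $\p_t\om=\om-\Ric(\om)=\ddb u_\om$, starting from $\om_0$.
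It exists for all $t\ge0$, and the $K$-energy does not increase along it. We use two
further facts.

\begin{enumerate}
\item[(d)] (Perelman, see \cite{ST}) The quantities $u_\om$, $|\nabla u_\om|_\om$, and
$R_\om$ are bounded along the flow, and balls of radius $r\le1$ have volume at least
$\kappa r^{2n}$, with $\kappa>0$ independent of $t$.
\item[(e)] (The parabolic form of Yau's estimates, see \cite[Theorem 1(i) and the proof of
Lemma 2]{PSS}) If the potentials of $\om(t)$ relative to $\om_0$ have uniformly bounded
oscillation, then $\om(t_j)$ converges smoothly to a K\"ahler-Einstein metric for some
sequence $t_j\to\infty$.
\end{enumerate}

\begin{lemma}\label{flow}
If the Futaki invariant is zero and $\mu(X;A)>0$ for every $A$, then $X$ has a
K\"ahler-Einstein metric.
\end{lemma}

\noindent{\it Proof.}
The argument is a condensed variant of that in \cite{Z}. By (d), the flow stays in some
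$c_1(X;A)$. Below, $c$ and $C$ are positive constants independent of $t$. Write $u=u_\om$,
$\nu=\nu_\om$, $\Delta=g^{j\bar k}\p_j\p_{\bar k}$, and
\[
a=\int_Xu\,\nu,\qquad w=u-a,\qquad\varphi(t)=\int_0^tw\,ds,
\]
so that $\om=\om_0+\ddb\varphi$. Differentiating (\ref{MA}) gives $\dot\nu=-w\nu$, and then
$\dot u=\Delta w+w$. If $f$ is the orthogonal projection of $w$ onto $\ker L_\om$, Lemma
\ref{futaki} yields
\[
\dot a=\int_X(\Delta w+w-uw)\,\nu=\|\nabla w\|^2-\|w\|^2=\la L_\om w,w\ra
\ge\mu(X;A)\,\|w-f\|^2 .
\]
We have $f=-\Delta f+(\nabla f)(u)$ with $\nabla f\in H^0$, so the vanishing of the Futaki
invariant gives $\int_Xf\,\om^n=0$. Also $\int_Xf\,\nu=0$. Since $e^w\nu$ is a constant
multiple of $\om^n$, it follows that $f\perp e^w-1$. As $|w|\le2A$,
\[
c\,\|w\|^2\le\la w,e^w-1\ra=\la w-f,e^w-1\ra\le C\,\|w-f\|\,\|w\| ,
\]
and so $\dot a\ge c\,\|w\|^2$. The quantity $y=e^{-a}-1=\int_X(e^w-1-w)\,\nu$ lies between
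$c\,\|w\|^2$ and $C\,\|w\|^2$. Therefore $\dot y=-(1+y)\dot a\le-cy$, and $\|w\|$ decays
exponentially.

Let $m=\max_X|w|\le2A$. By (d), $|w|\ge m/2$ on a ball of radius $cm\le1$, and so
$m^{2n+2}\le C\|w\|^2$. Thus $m$ also decays exponentially, $\varphi$ is uniformly bounded,
and (e) applies. Q.E.D.

\medskip
If $\lambda(X;A)>0$ for every $A$, then $\mu(X;A)>0$ for every $A$ by Lemma \ref{futaki},
and Lemma \ref{flow} provides a K\"ahler-Einstein metric. This completes the proof of
Theorem \ref{main}.

\section{Proof of Theorem \ref{main1}}

If $X$ has a K\"ahler-Einstein metric, then $\mu(X;A)\ge e^{-2A}\lambda(X;A)>0$ by Lemma
\ref{futaki} and Theorem \ref{main}. The converse is Lemma \ref{flow}.

\section{Further remarks}

The bounds on $\nabla_\om u_\om$ and $R_\om$ played no role in the proof of the gaps. Thus,
on a K\"ahler-Einstein Fano manifold, $\lambda_\om$ and $\mu_\om$ are bounded away from zero
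on the larger set
\[
\{\om\in c_1(X):\ \|u_\om\|_{C^0}\le A,\ K_{\om_0}(\om)\le A\}.
\]

The introduction of \cite{GPS} notes the apparent lack of a direct proof that the two gap
conditions are equivalent. Step 1 above supplies one: for every metric in $c_1(X)$ on any
Fano manifold,
\begin{equation}\label{equiv}
\min(1,\mu_\om)\le\hat\lambda_\om\le\mu_\om .
\end{equation}
The second inequality is in Lemma \ref{futaki}. For the first, write $V=G+D$ as in Step 1,
with $G=\nabla f$, and let $Z\in H^0$ be the gradient of the projection of $f$ onto
$\ker L_\om$. Expanding $f$ in eigenfunctions and using (\ref{ibp}) and (\ref{eig}), we find
$\|\db G\|^2\ge\mu_\om\|G-Z\|^2$. Since $D$ is orthogonal to the gradient $G-Z$,
(\ref{s1}) gives
\[
\|\db V\|^2\ge\|D\|^2+\mu_\om\|G-Z\|^2\ge\min(1,\mu_\om)\,\|V-Z\|^2 .
\]
By (\ref{compare}) and (\ref{equiv}), the conditions $\lambda(X;A)>0$ and $\mu(X;A)>0$ are
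equivalent for each fixed $A$, with no assumption on the Futaki invariant. Step 1 and
(\ref{equiv}) are closely related to the eigenvalue bounds of Futaki, Sun, and Zhang
\cite[Theorems 1.1 and 1.2]{FSZ} for the weighted Hodge Laplacian on $(0,q)$-forms.

\end{document}
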